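\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\let\geq\geqslant
\let\leq\leqslant

\newcommand{\Dil}{\Delta}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\dt}{d_{\Tree}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}{\textsc{Vertex Cover}}

\title{Finding a Minimum-Dilation Spanning Tree is Strongly NP-hard:\\
  A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The dilation of a spanning tree on a set of points in the plane is
  the largest ratio, over all pairs of points, of their distance along
  the tree to their Euclidean distance. Cheong, Haverkort and Lee
  proved that deciding whether a set of integer points has a spanning
  tree of dilation at most a given rational number is NP-hard, with or
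  without edge crossings. We give a short proof of their theorem, in
  which all points lie near the corners of one periodic zigzag. The
  proof also shows that the problem stays NP-hard for the fixed
  threshold~$5/4$ and polynomially bounded coordinates.
\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in the plane, and let $\Tree$ be a
spanning tree of $S$ with straight edges. We write $|uv|$ for the
Euclidean distance of $u,v\in S$, and $\dt(u,v)$ for the length of the
path that joins them in~$\Tree$. The \emph{dilation} of $\Tree$, and
the best dilation that a tree can achieve on~$S$, are
\[
\Dil(\Tree) := \max_{\substack{u,v\in S\\ u\neq v}}
\frac{\dt(u,v)}{|uv|}
\qquad\text{and}\qquad
\Dil(S) := \min_{\Tree}\Dil(\Tree).
\]

Eppstein~\cite{eppstein} asked whether a tree attaining $\Dil(S)$ can
be computed, or at least approximated, in polynomial time. Hardness was
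first established for neighboring problems. Gudmundsson and
Smid~\cite{gs} treated subgraphs of a given geometric graph with a
bounded number of edges, Klein and Kutz~\cite{kk} treated networks on a
point set with a bounded number of edges, and Giannopoulos et
al.~\cite{gkm} treated tours and paths. Cheong, Haverkort and
Lee~\cite{chl} then settled the exact problem for trees: for integer
points and positive integers $P$ and~$Q$, the existence of a spanning
tree of dilation at most $P/Q$ is NP-hard to decide, and so is the
existence of such a tree without edge crossings.

Theirs is the only earlier proof that we know of. It reduces from
\textsc{Partition}, using gadgets of exponentially growing size. Eight
of its fourteen lemmas serve to bound the dilation of the intended tree
on the various kinds of pairs, and a further argument is needed to
round irrational coordinates.

We prove the same theorem by a reduction from the following NP-complete
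problem~\cite{karp}, whose hardness is the only outside result we use.
\begin{quote}
  \vc\\
  Given a graph with vertices $1,\dots,n$ and edges $e_1,\dots,e_m$,
  and an integer~$K$, is there a set of at most $K$ vertices that meets
  every edge?
\end{quote}
The simplification comes from one observation. On an $x$-monotone
zigzag with slopes $\pm3/4$, the distance between two points along the
curve is exactly $5/4$ times their horizontal distance. A pair
therefore has dilation $5/4$ if its points are at the same height, and
smaller dilation otherwise. We place all our points very close to the
corners of such a zigzag. One estimate then disposes of all pairs at
different heights, and the remaining pairs impose conditions that are
linear in the displacements, up to a negligible error. The coordinates
are integers from the start. They are also polynomially bounded, so we
obtain NP-hardness in the strong sense, which a reduction from
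\textsc{Partition} does not provide.

Several ideas are taken from Cheong et al.~\cite{chl}. We force edges
by showing that every detour is too long, we encode a choice by whether
a long path visits a point or leaves it hanging as a leaf, and we tie
two choices together through the dilation of two such leaves. Testing a
sum of small changes in length by one distant pair of points is also a
known device~\cite{cc,chl,cl}. Our contribution is the zigzag and the
encoding that it permits.

Concerning approximation, de Berg et al.~\cite{bcknw} recently achieved
the factor $O(|S|^{14/15}\log^3|S|)$, and Nayyeri and Raichel~\cite{nr}
gave a polynomial-time approximation scheme for point sets with
polynomial spread and constant~$\Dil(S)$. Our reduction shows that the
problem has no \emph{fully} polynomial-time approximation scheme unless
$\mathrm{P}=\mathrm{NP}$. It does not exclude any constant
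approximation factor larger than one.

\section{Deciding whether $\Dil(S)\leq 5/4$ is NP-hard}

Section~\ref{sec:construction} turns an instance of \vc\ into a point
set~$S$. Section~\ref{sec:sound} extracts a vertex cover of size at
most $K$ from any spanning tree of dilation at most~$5/4$, whether or
not it has crossings. Section~\ref{sec:complete} builds a crossing-free
tree of dilation at most $5/4$ from any such cover, and
Section~\ref{sec:size} bounds the coordinates. These steps establish
the following theorem, which gives the theorem of Cheong et al.\ on
taking $P=5$ and $Q=4$.

\begin{theorem}
  \label{thm:main}
  It is NP-hard to decide whether a set $S\subset\mathbb{Z}^2$ has a
  spanning tree of dilation at most~$5/4$, even if all coordinates have
  absolute value $O(|S|^8)$. The same holds for spanning trees without
  edge crossings.
\end{theorem}

\subsection{Construction of the point set}
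\label{sec:construction}

The zigzag will have $m+1$ periods, called \emph{blocks} and numbered
$0,\dots,m$. In each block, a tree of small dilation selects a set of
vertices of the graph. Block~$0$ checks that its set has size at
most~$K$, block $j\geq1$ checks that its set meets~$e_j$, and the sets
can only shrink from one block to the next.

We may assume that $m\geq1$, that $0\leq K<n$, and, after adding an
isolated vertex if necessary, that $n$ is odd. We first express the
checks as sums. For $1\leq i\leq n$, $b\in\{0,1\}$ and
$1\leq j\leq m$, let
\[
f_0(i,b) := 2nb-2K-1,
\qquad
f_j(i,b) :=
\begin{cases}
  1-2nb & \text{if } i\in e_j,\\
  1 & \text{otherwise.}
\end{cases}
\]
For a set $A$ of vertices and $0\leq j\leq m$, let
$f_j(A):=\sum_{i\in A}f_j(i,1)+\sum_{i\notin A}f_j(i,0)$. Then
\begin{equation}
  \label{eq:checks}
  f_0(A)=n\,(2|A|-2K-1),
  \qquad
  f_j(A)=n\,(1-2|A\cap e_j|)\quad\text{for } j\geq1.
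\end{equation}
So $f_j(A)\leq -n$ if $A$ passes the check of block~$j$, and
$f_j(A)\geq n$ if it fails.

The zigzag has an even number $p:=n+1$ of segments per block, and
$N:=(m+1)p$ segments in total. Note that $|f_j(i,b)|<2n<N$. We use
three further scales, each much larger than the one before:
\[
h:=20N^2,\qquad \rho:=8Nh,\qquad M:=\rho^2.
\]
With $r_k:=(p+(k\bmod p))M$, define the \emph{corners}
$z_k=(x_k,y_k)$, for $0\leq k\leq N$, by
\[
x_0:=0,\qquad x_{k+1}:=x_k+4(r_k+r_{k+1}),\qquad y_k:=3(-1)^k r_k.
\]
The segments $z_kz_{k+1}$ have slopes $-3/4$ and $3/4$ in turn, and
\begin{equation}
  \label{eq:gap}
  8pM\leq x_{k+1}-x_k\leq 16pM.
\end{equation}
Because $p$ is even, we have $z_{k+p}=z_k+(W,0)$, where $W:=x_p$. If
$k\not\equiv l\pmod p$, then $|y_k-y_l|\geq 3|r_k-r_l|\geq 3M$.

Next to each corner $z_k$ we put a \emph{cluster}~$C_k$. If $p$
divides~$k$, then $C_k:=\{z_k\}$. Otherwise $k=jp+i$ with
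$0\leq j\leq m$ and $1\leq i\leq n$, and $C_k$ consists of the two
\emph{twins}
\[
t_k^b := z_k+\bigl((8j+b)h,\ (-1)^k f_j(i,b)\bigr),
\qquad b\in\{0,1\}.
\]
The set $S$ is the union of the clusters; see Figure~\ref{fig:zigzag}.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[x=0.038cm,y=0.038cm]
    \draw[dotted] (0,12)--(352,12);
    \draw[dotted] (44,-15)--(212,-15);
    \draw[dotted] (80,18)--(248,18);
    \draw[dotted] (140,-21)--(308,-21);
    \draw[thick] (0,12)--(36,-15)--(80,18)--(132,-21)--(176,12)
      --(212,-15)--(256,18)--(308,-21)--(352,12);
    \foreach \xa/\xb/\ya in {36/44/-15,80/72/18,132/140/-21,
      212/220/-15,256/248/18,308/316/-21}{
      \draw[thick] (\xa,\ya)--(\xb,\ya);
      \fill (\xa,\ya) circle (1.8pt);
      \draw[fill=white] (\xb,\ya) circle (1.8pt);
    }
    \foreach \xa in {0,176,352}{\fill (\xa,12) circle (1.8pt);}
    \node[above] at (0,13) {$z_0$};
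    \node[above] at (176,13) {$z_4$};
    \node[above] at (352,13) {$z_8$};
    \node[below] at (40,-17) {$C_1$};
    \node[above] at (76,20) {$C_2$};
    \node[below] at (136,-23) {$C_3$};
    \node[below] at (216,-17) {$C_5$};
    \node[above] at (252,20) {$C_6$};
    \node[below] at (312,-23) {$C_7$};
  \end{tikzpicture}
  \caption{Two blocks for $n=3$, with a tree that selects the set
    $\{2\}$ in both. Dotted lines join clusters whose corners have the
    same height. The displacements are only schematic.}
  \label{fig:zigzag}
\end{figure}

For $u\in C_k$, we define $\xi(u)$ and $\eta(u)$ by
$u=z_k+(\xi(u),(-1)^k\eta(u))$. Directly from the definitions,
\begin{equation}
  \label{eq:small}
  0\leq\xi(u)\leq\rho,\qquad |\eta(u)|\leq N,\qquad |uz_k|\leq\rho,
  \qquad h\leq|t_k^0t_k^1|\leq h+2N\leq 1.05h.
\end{equation}
We call $t_k^0t_k^1$ a \emph{twin edge}, and an edge between two
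consecutive clusters a \emph{link}. The length of a link is almost
exactly linear in the displacements of its endpoints.

\begin{lemma}
  \label{lem:link}
  For $u\in C_k$ and $v\in C_{k+1}$ we have
  $\lambda\leq|uv|\leq\lambda+\frac12$, where
  \[
  \lambda=\tfrac54(x_{k+1}-x_k)+\tfrac45\bigl(\xi(v)-\xi(u)\bigr)
  +\tfrac35\bigl(\eta(u)+\eta(v)\bigr).
  \]
\end{lemma}
\begin{proof}
  The vector $z_{k+1}-z_k$ has length $\frac54(x_{k+1}-x_k)$ and
  direction $(\frac45,(-1)^{k+1}\frac35)$, so $\lambda$ is the
  component of $v-u$ in this direction. Let $\mu$ be the orthogonal
  component. By \eqref{eq:gap} and~\eqref{eq:small}, we have
  $|\mu|\leq2\rho$ and $\lambda\geq10pM-2\rho\geq4\rho^2\geq\mu^2$.
  Hence $\lambda^2\leq|uv|^2\leq\lambda^2+\lambda<(\lambda+\frac12)^2$.
\end{proof}

When we add this estimate along a path, the $\xi$-terms telescope, while
the $\eta$-terms and the errors amount to at most
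$N(\frac65N+\frac12)\leq 2N^2=0.1h$ in absolute value.

\begin{corollary}
  \label{cor:path}
  Let $s_k,s_{k+1},\dots,s_l$ be points of $C_k,C_{k+1},\dots,C_l$,
  respectively. The length of the path $s_ks_{k+1}\dots s_l$ is within
  $0.1h$ of $\frac54(x_l-x_k)+\frac45(\xi(s_l)-\xi(s_k))$.
\end{corollary}

\subsection{If $\Dil(S)\leq5/4$, then there is a small vertex cover}
\label{sec:sound}

Fix a spanning tree $\Tree$ of $S$ with $\Dil(\Tree)\leq5/4$.

\begin{lemma}
  \label{lem:forced}
  The tree $\Tree$ consists of all twin edges and of one link between
  $C_k$ and $C_{k+1}$ for each $0\leq k<N$.
\end{lemma}
\begin{proof}
  A point $w$ on the path from $u$ to $v$ in $\Tree$ satisfies
  $|uw|+|wv|\leq\frac54|uv|$. If $u$ and $v$ are twins, then any third
  point has distance at least $8pM-2\rho>\frac54|uv|$ from~$u$, so $uv$
  is an edge of~$\Tree$.

  Now let $u\in C_k$, $v\in C_{k+1}$ and $g:=x_{k+1}-x_k$. For a point
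  $w$ in any other cluster, horizontal distances and~\eqref{eq:gap}
  give
  \[
  |uw|+|wv|\geq g+16pM-4\rho\geq 2g-4\rho
  >\tfrac54\bigl(\tfrac54g+2\rho\bigr)\geq\tfrac54|uv|,
  \]
  where the strict inequality holds because $g>15\rho$. The path from
  $u$ to $v$ thus stays in $C_k\cup C_{k+1}$ and contains a link
  between these clusters. The edges we have found already connect~$S$,
  so $\Tree$ has no others.
\end{proof}

Call the path from $z_0$ to $z_N$ in $\Tree$ the \emph{spine}. By
Lemma~\ref{lem:forced}, it passes through all the clusters in order.
For $0\leq j\leq m$, the set selected in block~$j$ is
\[
A_j:=\{\,i\in\{1,\dots,n\}\mid t^1_{jp+i}\text{ lies on the spine}\,\}.
\]

\begin{lemma}
  \label{lem:block}
  The spine contains no twin edge, and $f_j(A_j)\leq0$ for
  $0\leq j\leq m$.
\end{lemma}
\begin{proof}
  The part of the spine from $z_{jp}$ to $z_{(j+1)p}$ consists of $p$
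  links and some number $q$ of twin edges. A twin edge traversed from
  $u$ to $v$ has length at least
  $h\geq\frac45(\xi(v)-\xi(u))+\frac15h$. We add these bounds to the
  lower bounds of Lemma~\ref{lem:link}. The $\xi$-terms cancel, since
  $\xi$ vanishes at both ends. As the ends are at distance~$W$, we get
  \[
  \tfrac54W\geq\dt(z_{jp},z_{(j+1)p})\geq\tfrac54W+\tfrac35E+\tfrac15qh,
  \]
  where $E$ is the sum of $\eta(u)+\eta(v)$ over the $p$ links~$uv$.
  Since $\frac35|E|\leq\frac65N^2<\frac15h$, this forces $q=0$. The
  spine therefore visits one twin of each pair in the block, and that
  twin lies on two links. Hence $E=2f_j(A_j)$, and the same inequality
  gives $E\leq0$.
\end{proof}

\begin{lemma}
  \label{lem:nested}
  We have $A_0\supseteq A_1\supseteq\dots\supseteq A_m$.
\end{lemma}
\begin{proof}
  Suppose that $i\in A_{j+1}\setminus A_j$, and let $k:=jp+i$ and
  $l:=k+p$. The spine visits $t_k^0$ and~$t_l^1$, whose $\xi$-values
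  differ by~$9h$. Their twins $u:=t_k^1$ and $v:=t_l^0$ are leaves, so
  Corollary~\ref{cor:path} gives
  \[
  \dt(u,v)\geq 2h+\tfrac54W+\tfrac45\cdot9h-0.1h=\tfrac54W+9.1h.
  \]
  But $u$ and $v$ are only $W+7h$ apart horizontally, and at most
  $2N\leq0.05h$ vertically. Thus $\frac54|uv|<\frac54W+8.9h$, contrary
  to $\Dil(\Tree)\leq5/4$.
\end{proof}

By Lemma~\ref{lem:block} and~\eqref{eq:checks}, we have $|A_0|\leq K$,
and $A_j$ meets $e_j$ for every $j\geq1$. By Lemma~\ref{lem:nested},
the set $A_0$ meets every edge. It is a vertex cover of size at
most~$K$.

\subsection{If there is a small vertex cover, then $\Dil(S)\leq5/4$}
\label{sec:complete}

Let $A$ be a vertex cover with $|A|\leq K$, so that $f_j(A)\leq-n$ for
$0\leq j\leq m$. We select $A$ in every block. That is, we let
$s_k:=z_k$ if $p$ divides~$k$, $s_k:=t_k^1$ if $(k\bmod p)\in A$, and
$s_k:=t_k^0$ otherwise. Let $\Tree$ consist of the path
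$s_0s_1\dots s_N$ and all twin edges.

\begin{lemma}
  \label{lem:complete}
  This tree has dilation at most $5/4$ and has no edge crossings.
\end{lemma}
\begin{proof}
  Twins are adjacent in~$\Tree$, so consider $u\in C_k$ and $v\in C_l$
  with $k<l$, and let $X:=x_l-x_k$. The path from $u$ to $v$ consists
  of $s_k\dots s_l$ and at most two twin edges. By
  Corollary~\ref{cor:path} and~\eqref{eq:small},
  \begin{equation}
    \label{eq:upper}
    \dt(u,v)\leq\tfrac54X+\tfrac45\bigl(\xi(s_l)-\xi(s_k)\bigr)+2.2h.
  \end{equation}
  There are three cases.

  First, let $k\not\equiv l\pmod p$. The corners $z_k$ and $z_l$ differ
  in height by at least~$3M$. Since $X\leq16pNM\leq\rho M$ and
  $M=\rho^2$, we have
  \[
  (X+4\rho)^2\leq X^2+8M^2+16M\leq X^2+9M^2\leq|z_kz_l|^2.
  \]
  Hence $|uv|\geq X+2\rho$, whereas \eqref{eq:upper} gives
  $\dt(u,v)\leq\frac54X+2\rho$.

  Second, let $l=k+cp$ for an integer $c\geq1$, where $p$ does not
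  divide~$k$. Then $\xi(s_l)-\xi(s_k)=8ch$, and the horizontal distance
  of $u$ and $v$ is at least $X+(8c-1)h\geq X+7ch$.
  By~\eqref{eq:upper},
  \[
  \dt(u,v)\leq\tfrac54X+8.6ch<\tfrac54(X+7ch)\leq\tfrac54|uv|.
  \]

  Third, let $p$ divide both $k$ and~$l$. By Lemma~\ref{lem:link}, the
  path from $z_{jp}$ to $z_{(j+1)p}$ has length at most
  $\frac54W+\frac65f_j(A)+\frac12p\leq\frac54W$, for every~$j$. Adding
  over the blocks between $u=z_k$ and $v=z_l$ gives
  $\dt(u,v)\leq\frac54X=\frac54|uv|$.

  We turn to crossings. The clusters occupy disjoint vertical strips,
  ordered from left to right. So the path $s_0\dots s_N$ is strictly
  $x$-monotone, and the twin edge of $C_k$ can meet only the two links
  at~$s_k$. Its slope is at most $2N/h\leq0.05$ in absolute value. A
  link whose corners are at horizontal distance $g>15\rho$ has slope at
  least $(\frac34g-2\rho)/(g+2\rho)>\frac12$ in absolute value. The
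  twin edge therefore meets these two links only in their common
  endpoint~$s_k$.
\end{proof}

\subsection{Size of the coordinates}
\label{sec:size}

The set $S$ has between $N$ and $2N$ points. Their coordinates are
integers of absolute value at most $16pNM+\rho=O(N^8)$, and the
formulas of Section~\ref{sec:construction} produce them in polynomial
time. This completes the proof of Theorem~\ref{thm:main}.

The bound on the coordinates also yields the statement on approximation
from the introduction.

\begin{corollary}
  Unless $\mathrm{P}=\mathrm{NP}$, no algorithm finds a spanning tree of
  dilation at most $(1+\eps)\Dil(S)$ in time polynomial in the input
  size and~$1/\eps$.
\end{corollary}
\begin{proof}
  Section~\ref{sec:sound} needs only that
  $\dt(u,v)\leq\frac54|uv|+1$ for all $u,v\in S$. Indeed, the
  comparisons that exclude a detour, a twin edge on the spine, or an
  element of $A_{j+1}\setminus A_j$ all have slack greater than~$1$,
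  and $\frac65f_j(A_j)\leq1$ still implies that the integer $f_j(A_j)$
  is at most~$0$. Let $D=O(N^8)$ be an integer upper bound on the
  diameter of~$S$, and run the algorithm with $\eps=1/(2D)$. If a
  vertex cover of size at most $K$ exists, the tree returned satisfies
  the weaker condition, so its set $A_0$ is such a cover. Testing $A_0$
  therefore decides \vc\ in polynomial time.
\end{proof}

\end{document}
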